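\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
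\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Residually finite nonarithmetic lattices in $\wt{\PU(2,1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For eleven commensurability classes of nonarithmetic lattices in $\PU(2,1)$, we prove that the preimage in every connected cover of $\PU(2,1)$ is linear over $\bbZ$, hence residually finite. These include eight of the nine nonarithmetic Deligne--Mostow classes. It follows that every cocompact Deligne--Mostow lattice, in any dimension, has residually finite preimage in the universal cover. The proof writes the class of the central extension as a cup product with twisted coefficients, using homological representations of an annular braid group.
\end{abstract}

\section{Introduction}\label{sec:Intro}

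This paper concerns lattices in covering groups of $\PU(2,1)$ whose image in $\PU(2,1)$ is nonarithmetic. We prove residual finiteness and linearity for eleven commensurability classes of them, among which are those of all the cocompact nonarithmetic lattices of Deligne and Mostow. We know of no earlier nonarithmetic example in dimension at least two.

\medskip

Since $\pi_1(\PU(n,1)) \cong \bbZ$, the preimage of a lattice $\Gam < \PU(n,1)$ in the universal cover is a central extension
\[
1 \lra \bbZ \lra \wt{\Gam} \lra \Gam \lra 1 .
\]
The universal cover is not linear, so Malcev's theorem does not apply to $\wt{\Gam}$. In higher rank, Deligne \cite{Deligne} showed that the analogous groups can fail to be residually finite. Stover and Toledo asked the following \cite[Qu.~1]{ST1}.

\begin{qtn}\label{qtn:RF}
Given a lattice $\Gam < \PU(n,1)$, must $\wt{\Gam}$ be residually finite, or even linear?
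\end{qtn}

The case $n=1$ is classical. The main theorem of \cite{ST1} gives a positive answer for two arithmetic commensurability classes in $\PU(2,1)$. Stover--Toledo \cite{ST2} and Hill \cite{Hill1} then treated all cocompact arithmetic lattices of simple type, and Hill \cite{Hill2} recently proved residual finiteness for all nonuniform arithmetic lattices in $\PU(2,1)$. These later results rest on automorphic forms. Stover's survey \cite[\S 3.2.3]{Stover} records that nothing seemed to be known for nonarithmetic lattices, and asks about those of Deligne and Mostow \cite{DM,Mostow}. Our main result is:

\begin{thm}\label{thm:Main}
Let $\Gam < \PU(2,1)$ be commensurable with one of the following:
\begin{enumerate}
\item a nonarithmetic Deligne--Mostow lattice whose weights are different from $(3,3,5,6,7)/12$;
\item one of the Couwenberg--Heckman--Looijenga lattices $\mathcal{C}(G_{24},4)$, $\mathcal{C}(G_{24},6)$, $\mathcal{C}(G_{27},4)$.
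\end{enumerate}
Then the preimage of $\Gam$ in any connected cover of $\PU(2,1)$ embeds in $\GL_N(\bbZ)$ for some $N$. In particular, it is residually finite.
\end{thm}

The first item accounts for eight commensurability classes. The lattices in the second are also nonarithmetic, and give three more of the $22$ classes listed in \cite{DPP}. Together with the arithmetic results above, the theorem implies the following.

\begin{cor}\label{cor:DM}
Let $\Gam < \PU(n,1)$ be a Deligne--Mostow lattice. Suppose that $\Gam$ is cocompact, or that $n=2$ and its weights are not $(3,3,5,6,7)/12$. Then the preimage of $\Gam$ in any connected cover of $\PU(n,1)$ is residually finite.
\end{cor}

For one lattice in each of the eight Deligne--Mostow classes we prove more.

\begin{thm}\label{thm:All}
Let $\Gam$ be one of the eight lattices in Table~\ref{tb:Lattices}. Then every central extension of $\Gam$ by $\bbZ$ embeds in some $\GL_N(\bbZ)$, and so does its reduction modulo any integer.
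\end{thm}

Stover and Toledo detect the center of $\wt{\Gam}$ in a two-step nilpotent quotient, which exists when the extension class is a sum of cup products of classes in $H^1(\Gam,\bbQ)$ \cite[Thm.~1.2]{ST1}. We allow cup products with coefficients in any integral representation. Such products appear, for mapping class groups, in work of Hain \cite{Hain}. The advantage is that we do not have to find finite covers with large first Betti number.

Some of the classes we need come from maps to curves, namely the forgetful maps studied by Deraux \cite{DerauxForget} and pencils of lines in arrangements like those of Hirzebruch \cite{Hirzebruch}. The rest come from the main construction of the paper, which turns certain representations of triangle groups into projective representations of $\Gam$. It starts from Lawrence's homological representations \cite{Lawrence}, with nonabelian coefficients as in the Long--Moody construction \cite{Long}. Unwanted eigenvalues are then removed, much as in Katz's middle convolution \cite{Katz}. Marin's generalized Krammer representations \cite{Marin} guided the choice of parameters. No computer calculation is used.

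We do not answer Question~\ref{qtn:RF} in general. Two nonarithmetic Deligne--Mostow classes remain open, both nonuniform: $(3,3,5,6,7)/12$ in $\PU(2,1)$ and $(3,3,3,3,5,7)/12$ in $\PU(3,1)$. We also say nothing about the other known nonarithmetic lattices, or about lattices defined by division algebras.

\medskip

In \S\ref{sec:RF} we give the cup product criterion, and \S\ref{sec:Pres} explains how to verify it from a presentation. The Deligne--Mostow lattices are described in \S\ref{sec:Struc}. The representations are built in \S\ref{sec:Reps} and applied in \S\ref{sec:Realize}. Finally, \S\ref{sec:Ex} treats the examples coming from reflection arrangements and completes the proofs.

\section{Residual finiteness and the twisted cup product}\label{sec:RF}

In this section and the next, $\Gam$ is a group with a finite index subgroup that has a finite classifying space. Lattices have this property. Modules are finite-dimensional, and are over $\overline{\bbQ}$ unless we say otherwise. A module is \emph{integral} if it is defined over a number field and has an invariant lattice there. Subquotients of integral modules are integral, as is $\Hom$ between two of them.

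Let $P(\Gam) \subseteq H^2(\Gam,\bbQ)$ be the set of classes whose restriction to some finite index subgroup $\Lam$ has the form
\[
a \cup b, \qquad a \in H^1(\Lam,M^*),\quad b \in H^1(\Lam,M),
\]
for an integral $\bbQ\Lam$-module $M$. Taking direct sums shows that $P(\Gam)$ is a subspace. It is preserved by pullback, and membership can be tested on a finite index subgroup. Allowing $M$ to be defined over a number field gives the same space, as one sees by applying the field trace.

By a \emph{polygon group} we mean an infinite group that is the orbifold fundamental group of a sphere with cone points. A polygon group $\Del$ has a finite index subgroup that is a closed surface group of positive genus, so $P(\Del) = H^2(\Del,\bbQ)$.

\begin{lem}\label{lem:Linear}
Suppose that $\Gam$ embeds in some $\GL_N(\bbZ)$. Let $\wt{\Gam}$ be a central extension of $\Gam$ by $\langle z \rangle \cong \bbZ$ whose rational class lies in $P(\Gam)$. Then $\wt{\Gam}$ and all of the groups $\wt{\Gam}/\langle z^j \rangle$ embed in general linear groups over $\bbZ$.
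\end{lem}

\begin{proof}
By inducing representations, we may replace $\Gam$ with a finite index subgroup. After clearing denominators and torsion, there are a $\bbZ\Gam$-lattice $L$, cocycles $a : \Gam \to L^*$ and $b : \Gam \to L$, and $m \ge 1$ such that $a \cup b$ is $m$ times the extension class in $H^2(\Gam,\bbZ)$. Thus there is a function $f : \wt{\Gam} \to \bbZ$ with $f(z) = \pm m$ and
\[
f(gh) = f(g) + f(h) + \langle a(g), g\, b(h) \rangle .
\]
It follows that
\[
g \longmapsto \begin{pmatrix} 1 & a(g) \circ g & f(g) \\ 0 & g & b(g) \\ 0 & 0 & 1 \end{pmatrix}
\]
is a representation of $\wt{\Gam}$ on $\bbZ \oplus L \oplus \bbZ$ in which $z$ has infinite order. Its sum with a faithful representation of $\Gam$ is faithful. In its reduction modulo $mj$ the element $z$ has order $j$, so $\wt{\Gam}/\langle z^j \rangle$ embeds in the product of $\Gam$ with a finite group.
\end{proof}

\section{Central extensions and presentations}\label{sec:Pres}

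Write $\Gam = G/N$, and let $\Phi$ be the space of $G$-invariant homomorphisms $N \to \bbQ$. An element of $\Phi$ is determined by its values on normal generators for $N$. We have the exact sequence
\begin{equation}\label{eq:Five}
\Hom(G,\bbQ) \lra \Phi \overset{\tg}{\lra} H^2(\Gam,\bbQ) \lra H^2(G,\bbQ).
\end{equation}
If a function $f$ on $G$ extends $\phi \in \Phi$ and its coboundary descends to $\Gam$, then that coboundary represents $\pm\tg(\phi)$. We say that $\phi$ is \emph{realized} if $\tg(\phi) \in P(\Gam)$. The realized elements form a subspace, and we have two sources of them.

\begin{lem}\label{lem:Average}
Let $G_0/N_0$ be a polygon group and $\phi_0 : N_0 \to \bbQ$ be a $G_0$-invariant homomorphism. Let $H$ be a normal subgroup of finite index in $G$ and $h : H \to G_0$ be a homomorphism with $h(N \cap H) \subseteq N_0$. Then there is a realized $\phi \in \Phi$ with
\[
\phi(g) = \frac{1}{[G:H]} \sum_{\gamma \in G/H} \phi_0\big(h(\gamma g \gamma^{-1})\big), \qquad g \in N \cap H .
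\]
\end{lem}

\begin{proof}
The formula defines a $G$-invariant homomorphism on $N \cap H$. This subgroup has finite index in $N$, so the homomorphism extends uniquely to $N$, and the extension is $G$-invariant by uniqueness. The restriction of $\tg(\phi)$ to $H/(N \cap H)$ is an average of pullbacks of $\tg(\phi_0) \in P(G_0/N_0)$.
\end{proof}

In our applications, $N_0$ is normally generated by powers of meridians and by one central element. We always take $\phi_0$ to be $0$ on the former and $1$ on the latter. This is possible because the fiber of a Seifert fibration has infinite order when the base orbifold has infinite fundamental group.

\begin{lem}\label{lem:Trace}
Let $W$ be a $G$-module with an endomorphism $\ep$ such that $\ep^2 = 0$ and the modules $A = \ep W$ and $B = \ker(\ep)/\ep W$ are integral. Suppose that $N$ is normally generated by elements $r_i$, and that $r_i$ acts as $\lam_i(1 + n_i \circ \ep)$, where $\lam_i$ is a scalar and $n_i : A \to A$ is a linear map with rational trace. Then there is a realized $\phi \in \Phi$ with $\phi(r_i) = \tr(n_i)$.
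\end{lem}

\begin{proof}
Use $\ep$ to identify $W/\ker(\ep)$ with $A$. The action then has block form
\begin{equation}\label{eq:Block}
\begin{pmatrix} \rho_A & \alpha & \eta \\ 0 & \rho_B & \beta \\ 0 & 0 & \rho_A \end{pmatrix}.
\end{equation}
On $N$, the maps $\alpha$ and $\beta$ vanish and $\rho_A$, $\rho_B$ are given by the same scalar. Hence $M = \Hom(A,B)$ and $M^* = \Hom(B,A)$ are integral $\Gam$-modules, and $a = \alpha\rho_B^{-1}$ and $b = \beta\rho_A^{-1}$ are cocycles on $\Gam$. Multiplying matrices shows that $f = \tr(\eta\rho_A^{-1})$ satisfies
\[
f(gh) - f(g) - f(h) = \tr\big(a(g) \circ (g \cdot b(h))\big).
\]
Take $\phi = f|_N$.
\end{proof}

\section{Structure of the Deligne--Mostow lattices}\label{sec:Struc}

Let $D$ be a closed disk with marked interior points $0,q_1,q_2,q_3$, and let $e_i$ be the radial arc from $0$ to $q_i$. From here through \S\ref{sec:Realize}, $G$ is the group of mapping classes of $D$ that fix $\partial D$ and $0$ and permute the $q_i$. This is the annular braid group
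\[
G = \langle \tau,\sig_1,\sig_2 \mid \sig_1\sig_2\sig_1 = \sig_2\sig_1\sig_2,\ (\tau\sig_1)^2 = (\sig_1\tau)^2,\ \tau\sig_2 = \sig_2\tau \rangle .
\]
Here $\sig_i$ is the half twist exchanging $q_i$ and $q_{i+1}$, and $\tau$ is the Dehn twist around $e_1$. The elements
\[
C = (\tau\sig_1)^2, \qquad T = (\sig_1\sig_2)^3, \qquad Z = (\tau\sig_1\sig_2)^3
\]
are the Dehn twists around $e_1 \cup e_2$, around $\{q_1,q_2,q_3\}$, and around $\partial D$.

Let $\Gam(p,k)$ be the Deligne--Mostow lattice with three-fold symmetry and weights
\[
\Big(\frac12 - \frac1p,\ \frac12 - \frac1p,\ \frac12 - \frac1p,\ \frac12 + \frac1p - \frac1k,\ \frac2p + \frac1k\Big).
\]
Set $1/l = 1/2 - 1/p - 1/k$ and $1/d = 1/2 - 3/p$. The group $G/\langle Z \rangle$ is the orbifold fundamental group of $\mathcal{M}_{0,5}/S_3$, and $\sig_1,\tau,C,T$ are meridians of its four boundary divisors. For the pairs in Table~\ref{tb:Lattices}, the uniformization theorem of \cite{DM,Mostow} gives
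\begin{equation}\label{eq:Pres}
\Gam(p,k) = G/N, \qquad N = \ncl{\sig_1^p,\ \tau^k,\ C^l,\ Z,\ T^d},
\end{equation}
where $C^l$ or $T^d$ is omitted if its exponent is negative or infinite. See also \cite{Pasquinelli}. These lattices are defined over rings of cyclotomic integers, so the adjoint representation embeds each of them in some $\GL_N(\bbZ)$.

\begin{table}[ht]
\centering
\begin{tabular}{cccll}
$(p,k)$ & $l$ & $d$ & weights & commensurable with \\ \hline
$(4,5)$ & $20$ & -- & $(5,5,5,11,14)/20$ & $(6,6,9,9,10)/20$ \\
$(4,6)$ & $12$ & -- & $(3,3,3,7,8)/12$ & $(4,4,5,5,6)/12$ \\
$(6,4)$ & $12$ & -- & $(4,4,4,5,7)/12$ & \\
$(10,3)$ & $15$ & $5$ & $(6,6,6,4,8)/15$ & $(5,5,5,22,23)/30$ \\
$(3,7)$ & $42$ & -- & $(7,7,7,29,34)/42$ & $(15,15,15,13,26)/42$ \\
$(3,8)$ & $24$ & -- & $(4,4,4,17,19)/24$ & $(9,9,9,7,14)/24$ \\
$(5,4)$ & $20$ & -- & $(6,6,6,9,13)/20$ & \\
$(9,2)$ & -- & $6$ & $(7,7,7,2,13)/18$ & $(7,7,7,7,8)/18$
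\end{tabular}
\caption{Eight nonarithmetic lattices. A dash marks an omitted relator. All but $\Gam(6,4)$ are cocompact.}\label{tb:Lattices}
\end{table}

There are fifteen nonarithmetic Deligne--Mostow lattices in $\PU(2,1)$, and they form nine commensurability classes \cite{KM}. Their weights are the fourteen in the table and $(3,3,5,6,7)/12$. The commensurabilities in the last column are proved in \cite{Sauter,DMbook}. In higher dimensions the only nonarithmetic example has weights $(3,3,3,3,5,7)/12$.

Call $\phi \in \Phi$ \emph{normalized} if $\phi(\sig_1^p) = \phi(\tau^k) = 0$. It is then determined by the vector
\[
v(\phi) = \big(\phi(C^l)/l,\ \phi(Z),\ \phi(T^d)/d\big),
\]
where we ignore entries belonging to omitted relators. We say that a vector is realized if it equals $v(\phi)$ for a normalized and realized $\phi$.

\begin{lem}\label{lem:Normalize}
Every class in $H^2(\Gam(p,k),\bbQ)$ is $\tg(\phi)$ for a normalized $\phi$.
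\end{lem}

\begin{proof}
In a central extension by $\bbQ$, an element of finite order has a unique lift of finite order. Lift $\tau,\sig_1,\sig_2$ in this way. Each defining relation of $G$ says that a certain conjugate of one generator equals a generator, so it holds for the lifts by uniqueness. Thus $G$ maps to the extension. The restriction of this map to $N$ is the required $\phi$, up to sign.
\end{proof}

\section{Representations of the annular braid group}\label{sec:Reps}

Let
\[
G' = \langle x,s \mid (xs)^2 = (sx)^2 \rangle
\]
be the braid group of two points in $D \ssm \{0\}$. We place the two points on a ray from $0$, so that $s$ is the half twist and $x$ moves the inner point around $0$. The element $c = (xs)^2$ is central. In this section we fix a root of unity $t \neq \pm 1$ and build $G$-modules from $G'$-modules.

\subsection{The module $U(Y)$}

Let $Y$ be a $G'$-module, $D^\circ = D \ssm \{0,q_1,q_2,q_3\}$, and $F$ be the space of unordered pairs of distinct points in $D^\circ$. Consider a loop along which both the pair and the $q_i$ move. Assign to it its image in $G'$, acting on $Y$, multiplied by $t^w$, where $w$ is the total linking number of the pair with the $q_i$. This defines a local system $\calY$ on $F$ and an action of $G$ on the Borel--Moore homology
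\[
U = U(Y) = H_2^{\BM}(F,\calY).
\]

For any tree in $D$ whose vertices are the marked points, the inclusion in $F$ of the pairs lying on the tree is an isomorphism on Borel--Moore homology. This is Bigelow's lemma \cite[Lem.~3.1]{Bigelow}, and it holds for all local systems \cite[\S 2.2]{PS}. Thus $U$ is a sum of six copies of $Y$, one for each open $2$-cell of pairs on the tree, and $U$ is integral if $Y$ is. For the tree $e_1 \cup e_2 \cup e_3$ we write elements of $U$ as
\begin{equation}\label{eq:Cells}
\sum_i y_i\, e_i^2 + \sum_{i<j} y_{ij}\, e_ie_j .
\end{equation}
On $e_i^2$ we trivialize $\calY$ so that $x$ and $s$ have the meaning above. On $e_ie_j$ we trivialize it so that $x$ moves the point on $e_i$ around $0$.

Each $g \in \{\sig_1,\tau,C,T\}$ twists a subdisk $D_g$. Choose a tree that meets $D_g$ in a connected set, using $e_1 \cup e_2 \cup e_3$ for $\tau$ and $C$. Let $U_g^j$ be the span of the cells for which at least $j$ of the two points lie on edges contained in $D_g$.

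\begin{lem}\label{lem:Filtration}
The element $Z$ acts on $U$ as $t^6c$. The subspaces $U_g^j$ are $g$-invariant, and $g$ acts on the successive quotients by direct sums of the following operators on $Y$:
\begin{equation}\label{eq:Table}
\begin{array}{c|ccc}
g & U/U_g^1 & U_g^1/U_g^2 & U_g^2 \\ \hline
\sig_1 & 1 & -t & -t^2s \\
\tau & 1 & tx & t^2c \\
C & 1 & t^2x & t^4c \\
T & 1 & t^3 & t^6s^2
\end{array}
\end{equation}
\end{lem}

\begin{proof}
Stratify $F$ by the number $j$ of points in the closed disk $D_g$. The strata are $g$-invariant. Bigelow's lemma, applied inside and outside $D_g$, shows that the homology of the $j^{th}$ stratum is $U_g^j/U_g^{j+1}$, in degree two. On each stratum, $g$ is isotopic to the map that rotates $D_g$ and fixes its complement.

For a Dehn twist the rotation is a full turn, so $g$ acts by the monodromy of this motion. Each of the $j$ points links once with each $q_i \in D_g$, which gives the power of $t$. For $j=1,2$, the image of the motion in $G'$ is respectively $x,c$ if $0 \in D_g$, and $1,s^2$ otherwise. The same argument with $D_g = D$ treats $Z$.

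For $\sig_1$ the rotation is a half turn that reverses the one edge in $D_g$. Each point has total linking number one, and two points undergo a half twist. The signs appear because $u \mapsto 1-u$ and $(u,u') \mapsto (1-u',1-u)$ reverse orientation.
\end{proof}

\subsection{The submodule $V(Y)$}

We define three kinds of $G$-equivariant maps on $U$. In the symmetric square of $D$, consider the loci of pairs $\{0,z\}$ and of pairs $\{z,z\}$, with $z \in D^\circ$. Their meridians act on $\calY$ by $x$ and $s$, respectively. Along each locus there is a residue map from $U$ to $H_1^{\BM}(D^\circ)$, with coefficients in the coinvariants of the meridian. It takes a cell to its faces in that locus. Hence the two residues vanish on \eqref{eq:Cells} if and only if, for every $i$,
\begin{align}
y_i + \sum_{j<i} \pm y_{ji} + \sum_{j>i} \pm s^{\pm 1} y_{ij} &\in (x-1)Y, \label{eq:R0} \\
y_i &\in (s-1)Y. \label{eq:R1}
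\end{align}
The signs will not matter.

Next, restrict to the open set $O_i \subset F$ of pairs in a small punctured disk about $q_i$. This is an aspherical oriented $4$-manifold with fundamental group $G'$, whose two generators act on $\calY$ by $t$ and $s$. The Fox derivatives of the defining relation are then $(1-s)(1+ts)$ and $(t-1)(1+ts)$, so
\[
H_2^{\BM}(O_i,\calY) \cong H^2(O_i,\calY) \cong Y/(1+ts)Y .
\]
Of our six cells, only $e_i^2$ meets $O_i$. Its complement in $O_i$ is a union of open cells of dimensions $3$ and $4$, so $Ye_i^2$ maps onto this group. The map commutes with $s$, so its kernel is $(1+ts)Y$. Thus the restriction vanishes on \eqref{eq:Cells} if and only if
\begin{equation}\label{eq:R2}
y_i \in (1+ts)Y .
\end{equation}

Let $V = V(Y)$ be the $G$-submodule of $U$ defined by \eqref{eq:R0}--\eqref{eq:R2} for $i=1,2,3$. We call $Y$ \emph{balanced} if the natural map
\[
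\kappa : Y \lra Y/(x-1)Y \,\oplus\, Y/(s-1)Y \,\oplus\, Y/(1+ts)Y
\]
is an isomorphism. Write $\calX$ and $\calS$ for the spectra of $x$ and $s$ on $Y$.

\begin{prop}\label{prop:V}
Suppose that $Y$ is balanced, that $x$ is semisimple, and that $s$ is semisimple on its generalized eigenspaces for $1$ and $-1/t$.
\begin{enumerate}
\item The coordinates $y_{12},y_{13},y_{23}$ give a linear isomorphism $V \cong Y^3$, natural in $Y$, and $y_{12}$ gives an isomorphism $V \cap U_C^2 \cong Y$.
\item If $1 \notin t\calX$, then $\tau$ is semisimple on $V$. Each eigenvalue is $1$, or is $t\xi$ with $\xi \in \calX \ssm \{1\}$.
\item If $1,-t \notin -t^2\calS$, then each eigenvalue of $\sig_1$ on $V$ is $1$ or $-t$, or is $-t^2\lam$ with $\lam \in \calS \ssm \{1,-1/t\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Equations \eqref{eq:R0}--\eqref{eq:R2} prescribe $\kappa(y_i)$ in terms of the $y_{ij}$, and force $y_3 = 0$ when $y_{13} = y_{23} = 0$. This proves the first part.

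In particular $V$ embeds in $U/U_\tau^2$, where $\tau$ is semisimple with spectrum $\{1\} \cup t\calX$ by Lemma~\ref{lem:Filtration}. A $t$-eigenvector in $V$ has the form $y_1e_1^2 + y_{12}e_1e_2 + y_{13}e_1e_3$ with $y_{12}$ and $y_{13}$ fixed by $x$. Equation~\eqref{eq:R0} for $i = 2,3$ puts $y_{12}$ and $y_{13}$ in $(x-1)Y$. They are therefore zero, and so is the eigenvector.

For the last part, let $e$ be the arc twisted by $\sig_1$. By Lemma~\ref{lem:Filtration}, an eigenvector whose eigenvalue is neither $1$ nor $-t$ has the form $ye^2$ with $sy = \lam y$, and the eigenvalue is $-t^2\lam$. If $\lam = 1$, then $y \notin (s-1)Y$ and the residue along the diagonal is nonzero. If $\lam = -1/t$, then $y \notin (1+ts)Y$ and the restriction to $O_1$ is nonzero. In neither case does the vector lie in $V$.
\end{proof}

\begin{lem}\label{lem:Balanced}
Suppose that $c$ acts on $Y$ as a scalar, with $c \notin \{1,t^{-2}\}$ and $tc \notin \calX$. If the source and target of $\kappa$ have the same dimension, then $Y$ is balanced.
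\end{lem}

\begin{proof}
Otherwise there are linear forms $f_0 = f_1 + f_2$ on $Y$, not all zero, with $f_0x = f_0$, $f_1s = f_1$, and $f_2s = -f_2/t$. The span $\Pi$ of $f_1$ and $f_2$ is $s$-invariant, and it is also the span of $f_0$ and $f_0s$. Now $xs$ takes $f_0$ to $f_0s$ and $f_0s$ to $cf_0$, so $\Pi$ is $G'$-invariant. If $\dim \Pi = 1$, then $c = s^2$ on $\Pi$, so $c \in \{1,t^{-2}\}$. If $\dim \Pi = 2$, then $\det(xs) = -c$ and $\det(s) = -1/t$ on $\Pi$, so $x$ has eigenvalues $1$ and $tc$. Both cases are excluded.
\end{proof}

\begin{lem}\label{lem:Tube}
Suppose that $c$ acts on $Y$ as a scalar and that $\xi = t^3c$ lies in $\calX \ssm \{1\}$. Then $V$ has a nonzero submodule $A$ on which the eigenvalues of $\sig_1$, $C$, and $T$ lie in $\{1,-t\}$, $\{1,t^2\xi\}$, and $\{1,t^3\}$, respectively.
\end{lem}

\begin{proof}
Represent $G$ by homeomorphisms supported in a smaller disk $D_1$, and let $S$ be a circle around $D_1$. Set $D_1^\circ = D_1 \cap D^\circ$. On $S \times D_1^\circ \subset F$, the loop $S$ acts on $\calY$ by $t^3cx^{-1}$. Its invariants form a local system on $D_1^\circ$ with fiber $\ker(x - \xi)$, whose monodromy is $\xi$ around $0$ and $t$ around each $q_i$. Taking the product with $S$ gives a $G$-equivariant map from $H_1^{\BM}$ of this system to $U$. Let $A$ be its image. The eigenvalues are computed as in Lemma~\ref{lem:Filtration}, with one point in place of two.

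These cycles stay away from the diagonal and the $O_i$, and their coefficients lie in $(x-1)Y$ because $\xi \neq 1$. Hence $A \subseteq V$. Finally, consider $S \times e_1$ with coefficient $y \neq 0$. When deformed onto the tree, $S$ runs along the two sides of $e_2$ in opposite directions. The coordinate $y_{12}$ of this class is therefore $(1-t)y$, up to an invertible operator, and $A \neq 0$.
\end{proof}

\section{Realizing central extensions}\label{sec:Realize}

In this section $(p,k)$ is one of the first seven pairs in Table~\ref{tb:Lattices}. We take $-t$ to be a primitive $p^{th}$ root of unity and $u$ to be a primitive $k^{th}$ root of unity. In each case $t^l = u^l = 1$, and $t^d = 1$ for $(p,k) = (10,3)$. Statements about $T$ are needed only for that pair.

\subsection{Admissible modules}

Call $Y$ \emph{admissible} if it is integral and balanced, $x$ and $s$ are semisimple, $c$ is a scalar, and the following hold:
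\begin{enumerate}
\item[(a)] In each of the rows $\sig_1$, $C$, $T$ of \eqref{eq:Table}, the three entries have pairwise disjoint spectra. Also $1 \notin t\calX$.
\item[(b)] $(t\xi)^k = 1$ for $\xi \in \calX \ssm \{1\}$, and $(-t^2\lam)^p = 1$ for $\lam \in \calS \ssm \{1,-1/t\}$. The eigenvalues in rows $C$ and $T$ are $l^{th}$ and $d^{th}$ roots of unity, respectively.
\end{enumerate}
By Lemma~\ref{lem:Filtration} and Proposition~\ref{prop:V}, the relators $\sig_1^p$, $\tau^k$, $C^l$, $T^d$ then act trivially on $V(Y)$, and $Z$ acts as a scalar.

Most of our modules are hypergeometric. Take roots of unity $\xi_1,\dots,\xi_r$, $\lam_1,\dots,\lam_r$, and $\delta$, with the $\xi_j$ distinct, the $\lam_j$ distinct, and
\begin{equation}\label{eq:Det}
\delta^r = -\prod \xi_j \lam_j .
\end{equation}
Let $x$ and $\delta s^{-1}$ be the companion matrices with eigenvalues $\xi_j$ and $\delta/\lam_j$, respectively. They share their first $r-1$ columns, so $\delta^{-1}sx$ fixes a hyperplane pointwise, and its determinant is $-1$. We obtain an integral $G'$-module $Y(\calX;\calS;\delta)$ on which $c = \delta^2$ and $xs$ has eigenvalues $\delta,\dots,\delta,-\delta$. It is irreducible if no $\xi_i$ equals any $\delta/\lam_j$ \cite[\S 3]{BH}.

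\subsection{The first class}

\begin{prop}\label{prop:First}
The vector $(0,1,0)$ is realized.
\end{prop}

\begin{proof}
Let $Y = Y(\calX;\calS;\delta)$ be given by the first three rows below. The remaining rows list the resulting spectra in \eqref{eq:Table}.
\[
\begin{array}{c|c|c}
 & p \text{ even} & p \text{ odd} \\ \hline
\calX & 1,\ u/t & 1,\ u/t,\ u^2/t \\
\calS & -1/t,\ t^{-2} & 1,\ -1/t,\ t^{-3} \\
\delta & \sqrt{u}/t^2 & u/t^2 \\ \hline
-t^2s & t,\ -1 & -t^2,\ t,\ -1/t \\
t^2x & t^2,\ tu & t^2,\ tu,\ tu^2 \\
t^4c & u & u^2 \\
t^6s^2 & t^4,\ t^2 &
\end{array}
\]
The order of $t$ is $4,3,5,6,10$ for $p = 4,6,10,3,5$. In all cases $u \notin \langle t \rangle$. For $p = 3$ we also have $u^2 \notin \langle t \rangle$, and for $p=5$ we have $u^2 = t^5$. From this one reads off \eqref{eq:Det}, conditions (a) and (b), and the hypotheses of Lemma~\ref{lem:Balanced}. So $Y$ is admissible. Moreover $t^3c$ is the last element of $\calX$, so Lemma~\ref{lem:Tube} provides a submodule $A \subseteq V(Y)$.

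We now deform $Y$ over $\overline{\bbQ}[\ep]/(\ep^2)$. Replace $\delta$ with $\delta(1+\ep)$ and the last element $\lam_r$ of $\calS$ with $\lam_r(1+r\ep)$. This preserves \eqref{eq:Det}, so the companion matrices define an extension $Y_\ep$ of $Y$ by itself. The matrix $x$ has not changed, and $s$ is still semisimple at $1$ and $-1/t$. Hence the three spaces of coinvariants for $Y_\ep$ are extensions of those for $Y$ by themselves, and $Y_\ep$ is balanced by the five lemma. By Proposition~\ref{prop:V}, the module $V_\ep = V(Y_\ep)$ satisfies $V_\ep/\ep V_\ep \cong \ep V_\ep \cong V(Y)$, and $\tau^k$ acts trivially on it.

Let $W \subseteq V_\ep$ be the preimage of $A$. Then $\ep W \cong A$ and $\ker(\ep|_W)/\ep W \cong V(Y)/A$ are integral. Let $g$ be $\sig_1$, $C$, or $T$. By (a), $g$ can fail to be semisimple on $V_\ep$ only at eigenvalues from the last column of \eqref{eq:Table}. None of these occurs on $A$, so their generalized eigenspaces in $W$ lie in $\ep V_\ep \cong V(Y)$. Thus $g$ is semisimple on $W$, and $\sig_1^p$, $C^l$, $T^d$ act trivially. Since $Z$ acts as a scalar times $1 + 2\ep$, Lemma~\ref{lem:Trace} realizes $(0,2\dim A,0)$.
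\end{proof}

\subsection{The second class}

For odd $p$ we need a pair of modules with a nontrivial extension between them.

\begin{lem}\label{lem:Pair}
If $p$ is odd, there are $G'$-modules $Y_1$ and $Y_2$ such that $Y_1 \oplus Y_2$ is admissible, $Y_1$ is irreducible, and $M = \Hom(Y_1,Y_2)$ satisfies
\begin{equation}\label{eq:Euler}
\dim M - \dim M^x - \dim M^s - \dim M^{xs} = 1 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $p = 3$, so $t^3 = -1$ and $k \in \{7,8\}$. Let $Y_1$ be the character with $x = u/t$ and $s = 1$, and set
\[
Y_2 = Y\big(1,\ u^4/t,\ u^{-1}/t;\ \ 1,\ -1/t,\ -1;\ \ -u/t\big).
\]
Both have $c = u^2/t^2$ and are balanced by Lemma~\ref{lem:Balanced}. On their sum, the spectra of $-t^2s$, $t^2x$, and $t^4c$ are
\[
\{-t^2,t,t^2\}, \qquad \{t^2,tu,tu^4,tu^{-1}\}, \qquad \{t^2u^2\},
\]
so (a) and (b) hold. The left side of \eqref{eq:Euler} is $3-0-1-1$.

Now suppose that $(p,k) = (5,4)$. Set $\zeta = -t$ and $\delta = i\zeta$, where $i = \sqrt{-1}$, and note that $-1/t = \zeta^4$. Let
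\[
Y_1 = Y\big(1,\ -i\zeta^4,\ \zeta^4;\ \ 1,\ \zeta^4,\ -\zeta;\ \ \delta\big).
\]
The numbers $\delta/\lam_j$ are $i\zeta$, $i\zeta^2$, $-i$, so $Y_1$ is irreducible. Define a four-dimensional module $Y_2$ by
\[
x = \begin{pmatrix} 0 & -X \\ I & I+X \end{pmatrix}, \qquad
\delta s^{-1} = \begin{pmatrix} 0 & X \\ I & -L \end{pmatrix},
\]
where
\[
X = \begin{pmatrix} 0 & -\zeta^3 \\ 1 & 0 \end{pmatrix}, \qquad
L = \begin{pmatrix} 0 & m_1 \\ m_2 & m_3 \end{pmatrix}.
\]
Then $\delta^{-1}sx$ is block triangular with diagonal blocks $I$ and $-I$, so $c = \delta^2$. The matrix $x$ is semisimple with eigenvalues $1,1,\pm i\zeta^4$. The characteristic polynomial of $\delta s^{-1}$ is
\[
z^4 + m_3z^3 - m_1m_2z^2 + (m_1 - \zeta^3m_2)z + \zeta^3 .
\]
By solving one monic quadratic equation, we can choose algebraic integers $m_j$ making this any given monic quartic with algebraic integer coefficients and constant term $\zeta^3$. Since $\delta^4/\zeta = \zeta^3$, we can thus arrange that $s$ has eigenvalues $1,\zeta^4,-1,-\zeta^2$.

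Both modules have $c = -\zeta^2$ and $tc = \zeta^3$, so they are balanced by Lemma~\ref{lem:Balanced}. On their sum, the spectra of $-t^2s$, $t^2x$, and $t^4c$ are
\[
\{-\zeta^2,-\zeta,\zeta^2,\zeta^3,\zeta^4\}, \qquad \{\zeta^2,\zeta,\pm i\zeta\}, \qquad \{-\zeta\},
\]
so (a) and (b) hold. The left side of \eqref{eq:Euler} is $12-3-2-6$.
\end{proof}

\begin{prop}\label{prop:Second}
The vector $(1,3,0)$ is realized.
\end{prop}

\begin{proof}
First suppose that $p$ is even. The pure subgroup $H < G$ contains $N$, and forgetting $q_3$ gives a homomorphism $h : H \to G'$. Take $N_0 = \ncl{x^k,s^p,c}$, so that $G'/N_0$ is the hyperbolic $(2,p,k)$ triangle group. The $G$-conjugates of $\sig_1^p$ and $\tau^k$ map to $1$ or to conjugates of $s^p$ and $x^k$. The conjugates of $T$ map to conjugates of $s^2$, and $h(Z) = c$. A conjugate of $C$ maps to $c$ if its curve does not enclose $q_3$, which happens for one third of the cosets, and to a conjugate of $x$ otherwise. Since $k \mid l$ and $p \mid 2d$, Lemma~\ref{lem:Average} applies and realizes $(1/3,1,0)$.

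Now suppose that $p$ is odd, so $T^d$ is omitted, and use the notation of Lemma~\ref{lem:Pair}. Choose $m \ge 7$ with $x^m = s^m = 1$ on $Y_1 \oplus Y_2$. The group $\wt{\Del} = G'/\ncl{x^m,s^m}$ is a central extension of the $(2,m,m)$ triangle group $\Del$ by $\langle c \rangle \cong \bbZ$. Its rational class is nonzero, since $\wt{\Del}$ has finite abelianization.

The group $\Del$ acts on $M$, and the left side of \eqref{eq:Euler} is $-\chi(\Del,M)$. Hence $H^1(\Del,M) \neq 0$. By Poincar\'e duality there are cocycles $a : \Del \to M^*$ and $b : \Del \to M$ with $a \cup b \neq 0$ in $H^2(\Del,\End Y_1)$. As $Y_1$ is irreducible, this space is spanned by the class of $\wt{\Del}$ times the identity. On $\wt{\Del}$, therefore, $a \cup b$ is the coboundary of a cochain whose value at $c$ is a nonzero scalar. These three cochains give the off-diagonal blocks of a representation $Y$ of $\wt{\Del}$ of the form \eqref{eq:Block}, with diagonal blocks $Y_1,Y_2,Y_1$. On $Y$ we have $c = c_0(1+\ep)$, where $c_0$ is a scalar, $\ep^2 = 0$, $\ep Y = Y_1$, and $\ker(\ep)/\ep Y = Y_2$.

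The elements $x$ and $s$ have finite order on $Y$, so $Y$ is balanced by the five lemma. Set $W = V(Y)$. By Proposition~\ref{prop:V}(1), $\ep W = V(Y_1)$ and $\ker(\ep|_W)/\ep W = V(Y_2)$, and these are integral. By (a), (b), Lemma~\ref{lem:Filtration}, and Proposition~\ref{prop:V}, the relators act on $W$ as
\[
\sig_1^p = \tau^k = 1, \qquad C^l = 1 + l\,\mathrm{pr} \circ \ep, \qquad Z = t^6c_0(1+\ep).
\]
Here $\mathrm{pr}$ is the projection to the generalized eigenspace $W \cap U_C^2$ of $C$. On $V(Y_1)$, which has dimension $3\dim Y_1$, this projection has rank $\dim Y_1$. Lemma~\ref{lem:Trace} realizes $(\dim Y_1)(1,3,0)$.
\end{proof}

\begin{cor}\label{cor:Seven}
For the first seven lattices in Table~\ref{tb:Lattices}, $P(\Gam) = H^2(\Gam,\bbQ)$.
\end{cor}

\begin{proof}
When $T^d$ is omitted, this follows from Lemma~\ref{lem:Normalize} and Propositions~\ref{prop:First} and~\ref{prop:Second}. For $(10,3)$ we need a third vector. Forgetting the point $0$ maps $G$ to the braid group $B_3$, with $\tau \mapsto 1$, $C \mapsto \sig_1^2$, and $Z \mapsto T$. The quotient $B_3/\ncl{\sig_1^{10},T}$ is the $(2,3,10)$ triangle group, so Lemma~\ref{lem:Average} with $H = G$ realizes $(0,1,1)$.
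\end{proof}

\section{Examples from reflection arrangements}\label{sec:Ex}

Let $R < \mathrm{U}(3)$ be an irreducible finite reflection group and $\Br(R)$ be its braid group; see \cite{BMR}. The pure subgroup $H$ is the fundamental group of the complement of the mirrors in $\bbC^3$. It contains the meridians $\mu$ of the mirrors and the full turn $\pi$ about the origin. For each line $\ell$ lying on $\nu(\ell) \ge 3$ mirrors, it also contains the full turn $\pi_\ell$ about $\ell$. Let $z_R \in \Br(R)$ be the central element given by rotation through $2\pi/|Z(R)|$, so that $\langle z_R \rangle \cap H = \langle \pi \rangle$.

We consider groups $\Br(R)/N$ with
\begin{equation}\label{eq:Refl}
N = \ncl{z_R,\ \mu^m,\ \pi_\ell^{m'} \ (\ell \in \calL)},
\end{equation}
where $\calL$ is empty or a single $R$-orbit of lines, and $m \mid m'$.

\begin{lem}\label{lem:Pencil}
Let $\ell_0$ be a line with $\nu(\ell_0)(1 - 1/m) \ge 2$. Then there is a realized $\phi$ with $\phi(\mu^m) = 0$ and $\phi(\pi) = 1$, such that for $\ell \in \calL$
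\[
\phi(\pi_\ell^{m'}) = \begin{cases} m'/|\calL| & \text{if } \ell_0 \in \calL, \\ 0 & \text{otherwise.} \end{cases}
\]
\end{lem}

\begin{proof}
Projection to $\bbC^3/\ell_0$ maps $H$ to the fundamental group $G_0$ of the complement of $\nu(\ell_0)$ lines through the origin of $\bbC^2$. Let $N_0$ be normally generated by the full turn and the $m^{th}$ powers of the meridians. The hypothesis says that $G_0/N_0$ is a polygon group.

The elements $\pi$ and $\pi_{\ell_0}$ map to the full turn. A line $\ell \neq \ell_0$ lies on at most one mirror through $\ell_0$, so $\pi_\ell$ maps to $1$ or to a meridian, as does each $\mu$. Since $N \cap H$ is generated by $\pi$ and the conjugates of $\mu^m$ and $\pi_\ell^{m'}$, Lemma~\ref{lem:Average} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:All}]
By Lemma~\ref{lem:Linear} and Corollary~\ref{cor:Seven}, it remains to show that $P(\Gam) = H^2(\Gam,\bbQ)$ for $\Gam = \Gam(9,2)$. We have $G/\ncl{\tau^2} = B_4 \rtimes \langle \tau \rangle$, with $\sig_3 = \tau\sig_1\tau$. In this group $Z = w\tau$, where $w = \sig_3\sig_2\sig_1\sig_2\sig_3\sig_2$ is the half twist. Therefore
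\[
\Gam = B_4/\ncl{w^2,\ \sig_1^9,\ T^6}.
\]
Now $B_4$ is the braid group of the Hessian group $G_{25}$, with $\mu = \sig_1^3$, $z_R = w^2$, $\pi = w^6$, and $\pi_\ell = T^2$ \cite{BMR}. Here $\ell$ belongs to the orbit of nine lines with $\nu = 4$. So $\Gam$ has the form \eqref{eq:Refl} with $m = m' = 3$, and Lemma~\ref{lem:Pencil} realizes the values $(1/3,0,1/3)$ on the three relators.

The homomorphism $B_4 \to B_3$ with $\sig_3 \mapsto \sig_1$ takes $w^2$ to $T^2$. Lemma~\ref{lem:Average}, for the $(2,3,9)$ triangle group $B_3/\ncl{\sig_1^9,T}$, then realizes $(2,0,6)$. These two elements and $\Hom(B_4,\bbQ)$ span $\Phi$. Since $H^2(B_4,\bbQ) = 0$, the claim follows from \eqref{eq:Five}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The conclusion depends only on the commensurability class of $\Gam$, and the preimage of $\Gam$ in a finite connected cover is a reduction of $\wt{\Gam}$. The first case thus follows from Theorem~\ref{thm:All} and the classification recalled in \S\ref{sec:Struc}.

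The lattices in the second case are the groups $\mathcal{S}(4,\overline{\sig}_4)$, $\mathcal{S}(6,\overline{\sig}_4)$, and $\mathcal{T}(4,\mathbf{S}_2)$ of \cite{DPP}; see \cite{DerauxKlein,DerauxAbelian}. They are generated by matrices of algebraic integers, so they are linear over $\bbZ$. By the uniformization theorem of \cite{CHL}, they have presentations \eqref{eq:Refl}. The set $\calL$ consists of the lines with $\nu(1-1/m) > 2$, and $1/m' = \nu(1-1/m)/2 - 1$:
\[
\begin{array}{c|ccc|c}
 & m & \calL & m' & \nu(\ell_0) \\ \hline
\mathcal{C}(G_{24},4) & 2 & \varnothing & - & 4 \\
\mathcal{C}(G_{24},6) & 3 & \{\nu = 4\} & 3 & 3,\ 4 \\
\mathcal{C}(G_{27},4) & 2 & \{\nu = 5\} & 4 & 4,\ 5
\end{array}
\]
Apply Lemma~\ref{lem:Pencil} to lines $\ell_0$ as in the last column. All mirrors are conjugate, so the resulting elements and $\Hom(\Br(R),\bbQ)$ span $\Phi$. Hence the image of $\tg$ lies in $P(\Gam)$.

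The rational class of $\wt{\Gam}$ is a multiple of the Chern class of the tautological line bundle on the ball. In \cite{CHL}, the holonomy of $\Br(R)$ lies in $\mathrm{U}(2,1)$, and the developing map of the mirror complement takes values in the cone of negative vectors. This map trivializes the pullback of the tautological bundle, so the class vanishes on $\Br(R)$. By \eqref{eq:Five} it lies in the image of $\tg$, and Lemma~\ref{lem:Linear} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DM}]
We may assume that $n \ge 2$. An arithmetic Deligne--Mostow lattice is of simple type. It is covered by \cite[Thm.~1.1]{ST2} if it is cocompact, and by \cite{Hill2} if it is nonuniform and $n = 2$. The latter result is stated for covers of $\mathrm{SU}(2,1)$, which suffices because residual finiteness passes to quotients by finite normal subgroups.

The only nonarithmetic weights not covered by Theorem~\ref{thm:Main} are $(3,3,5,6,7)/12$ and $(3,3,3,3,5,7)/12$. Neither lattice is cocompact, since $5/12 + 7/12 = 1$.
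\end{proof}

\end{document}
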